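# A short proof of the algebraization theorem for log overconvergent isocrystals on semistable varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Proietto proved that log overconvergent isocrystals with Σ-unipotent monodromy on a proper semistable variety embed fully faithfully into regular connections on the generic fibre. We give a direct proof. Logarithmic extendability is detected by the geometric decay of one explicit sequence of binomial polynomials in $t\,\partial/\partial t$, applied to generators on a single circle. Full faithfulness follows by applying binomial operators that remove poles. The Kedlaya–Shiho theory of unipotent modules on polyannuli is not used.

## 1. Introduction

Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$ and fraction field $K$. Let $X$ be a proper semistable $V$-scheme with $p$-adic completion $\hat X$. Let $D\subset X$ be a horizontal normal crossing divisor, not necessarily strict, and put $U=X\setminus D$. A subscript $0$ denotes the special fibre. We give $X$ the log structure of $X_0\cup D$, and $V$ that of its closed point.

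Call $\beta\in\mathbb Z_p$ *good* if it is neither a nonzero integer nor a $p$-adic Liouville number. For each irreducible component $\Delta$ of $D_0$, fix a set $\Sigma_\Delta\subset\mathbb Z_p$ all of whose differences are good. These are the conditions (NID) and (NLD) of [Sh10]. Let $I^{\dagger,\Sigma}$ be the category of log overconvergent isocrystals on $(U_0,X_0)$ with Σ-unipotent monodromy. The definitions are recalled in §2.

**Theorem A** ([DP, Theorem 1.1]). *There is a natural fully faithful algebraization functor*
$$I^{\dagger,\Sigma}\longrightarrow MIC(U_K/K)^{\rm reg},\qquad \mathcal E\longmapsto\mathcal E^{\rm alg},$$
*to the category of integrable connections on $U_K$ that are regular along $D_K$. The analytification of $\mathcal E^{\rm alg}$ is naturally isomorphic to $\mathcal E$ on a strict neighbourhood of the tube of $U_0$.*

We also recover the extension theorem from which [DP] deduces Theorem A.

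**Theorem B** ([DP, §12]). *Restriction is an equivalence from the category of locally free log convergent isocrystals on $X_0$ with exponents in Σ to $I^{\dagger,\Sigma}$.*

### Previous proofs

Algebraization on smooth curves is due to Christol and Mebkhout [CM]. For smooth $X_0$, Theorem B is due to Kedlaya when $\Sigma=0$ ([Ke07], with corrections in [Ke11, Appendix A]) and to Shiho in general [Sh10]. Di Proietto's proof in the semistable case imports four results from [Sh10]:

- the classification of Σ-unipotent modules on relative polyannuli;
- generization of unipotence;
- overconvergent generization;
- the transfer theorem, which deduces unipotence from log convergence.

It then proves that the definitions are independent of charts, compares the log convergent and log infinitesimal sites, and applies the algebraic extension theorem of [AB].

The later work I know of builds on the same method. Di Proietto and Shiho [DS] use this construction to prove compatibility with tensor products. Kasaura [Ka] studies extension on log smooth varieties. Wang [Wa] strengthens generization by reducing to Shiho's result. Liu [Li] follows [Ke07] over Laurent series fields.

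### What is new

The contribution is the proof, which uses none of the results just listed. It makes two changes.

1. **Unipotence is replaced by a norm estimate.** For exponents $\alpha_i$, put $R_n(T)=\prod_i\binom{T-\alpha_i+n}{2n+1}$. A connection on a relative circle extends logarithmically over the disc as soon as $R_n(t\partial_t)v$ decays geometrically for generators $v$ (Lemmas 2 and 3). Such decay spreads from a dense tube to a strict neighbourhood by truncating a series (Lemma 4). This replaces both generization theorems. It needs no polyannuli and no theory of subquotients of logarithmic connections.

2. **Morphisms are extended by one limit formula** (Proposition 5). The formula treats all branches of $D$ at once, and its hypotheses do not depend on coordinates. It gives both gluing and full faithfulness.

I keep from Kedlaya and Shiho the plan of crossing one branch of $D$ at a time. The ideas of approximating projectors by polynomials in $t\partial_t$, and of exploiting divisibility by powers of $t$, also come from [Ke07, §3] and [Sh10, §2]. Lemma 4 is an elementary form of the three-circles principle. Proposition 5 is related to the degree zero case of the comparison between logarithmic and rigid cohomology [CT].

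### Results assumed

Apart from the description of isocrystals by Taylor series, recalled in §2, we use only the following general facts.

- Basic Banach and affinoid theory [BGR]. In particular, submodules of finite modules over an affinoid algebra are closed.
- Coherent sheaves on quasi-Stein spaces have no higher cohomology [Ki].
- A coherent module with connection on a smooth rigid $K$-space is locally free [Be, 2.2.3].
- Coherent sheaves and their morphisms descend along quasi-compact faithfully flat maps of rigid spaces [BG].
- GAGA: analytification is an equivalence between coherent sheaves on $X_K$ and on $X_K^{\rm an}=\hat X_K$ [Kö].

The last two facts apply also to log connections, since these are linear splittings of the first log jet sequence.

## 2. Definitions and conventions

Normalize $|p|=1/p$. The radii $\lambda,\mu,\rho,\eta$ lie in $(0,1)\cap p^{\mathbb Q}$. All affinoids below are reduced and carry the supremum norm. A finite projective module is normed as a direct summand of a free module; different choices give equivalent norms. A *log connection* is a vector bundle with an integrable logarithmic connection. On an affinoid we identify a bundle with its module of sections.

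We write $e^{o(n)}$ for a bound that is $O(c^n)$ for every $c>1$. A sequence in a Banach space *decays* if its norms are $O(\delta^n)$ for some $\delta<1$. By the definition of a non-Liouville number, a good $\beta$ satisfies
$$\max_{0<|k|\le n}|\beta+k|^{-1}\le e^{o(n)}.$$
In ranges of integer indices, $|k|$ is the ordinary absolute value.

Let $N$ be a vector bundle on an affinoid $C$, and let $g\in\mathcal O(C)$. By the standard presentation of the Laurent domain $\{|g|\ge\lambda\}$, each section $v$ of $N$ on that domain can be written
$$v=\sum_{i\ge0}g^{-i}a_i,\qquad a_i\in N,\quad \|a_i\|\le c\,\|v\|\,\lambda^i, \tag{1}$$
with $c$ independent of $v$.

### Charts

A *chart* is an affine formal scheme $\mathfrak X=\operatorname{Spf}S$, étale over $\hat X$, with an étale map to
$$\operatorname{Spf}V\langle x_1,\dots,x_r,y_1,\dots,y_s,z_1,\dots,z_m\rangle/(x_1\cdots x_r-\pi)$$
such that $D$ has equation $y:=y_1\cdots y_s=0$. Any affine formal scheme étale over a chart is again a chart. Put
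$$\theta_j=y_j\frac{\partial}{\partial y_j},\qquad W_\lambda=\{|y|\ge\lambda\},\qquad W_1=\{|y|=1\}.$$
These subsets are also defined globally on $\hat X_K$. There $W_1$ is the tube of $U_0$, and the $W_\lambda$ are cofinal among its strict neighbourhoods.

Set
$$u_j=\Big(\prod_{l\ne j}y_l\Big)\sum_{i=1}^r\prod_{i'\ne i}x_{i'},\qquad \mathfrak X_j^\circ=\operatorname{Spf}S\langle 1/u_j\rangle,$$
$$Y_j=\{y_j=0\}\subset\mathfrak X_K,\qquad Y_j^\circ=Y_j\cap\{|u_j|=1\}.$$
Thus $Y_j^\circ$ consists of the points of $Y_j$ that specialize to smooth points of $D_0$. It is the space $\coprod_i\hat D^\circ_{i,j;K}$ of [DP]. We allow $Y_j$ to be empty, in which case all conditions on it are vacuous.

The rings $S/\pi$ and $S/(\pi,y_j)$ are reduced, so the corresponding supremum norms are the $\pi$-adic norms. Moreover, $y$ is a non-zero-divisor in the first ring and $u_j$ is one in the second. Therefore
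$$\mathcal O(\mathfrak X_K)\to\mathcal O(W_1)\quad\text{and}\quad\mathcal O(Y_j)\to\mathcal O(Y_j^\circ)\quad\text{are isometric.} \tag{2}$$
The same holds for sections of vector bundles. In particular, multiplication by $y_j$ is isometric on a vector bundle over $\mathfrak X_K$.

Write $t=y_j$. By étaleness, the $t$-adic completion of $S$ is $(S/t)[[t]]$, compatibly with the coordinates. Taking generic fibres gives
$$\{|y_j|<1\}\cong Y_j\times\{|t|<1\}. \tag{3}$$
Under this isomorphism the other coordinates are functions on $Y_j$, and $\theta_j=t\partial_t$.

### Isocrystals

A log overconvergent isocrystal $\mathcal E$ is a coherent module over the sheaf of overconvergent functions on $\hat X_K$, together with an isomorphism $\epsilon$ between its two pullbacks to the log tube of the diagonal. The isomorphism is the identity on the diagonal and satisfies the cocycle condition. We use the usual description by Taylor series (see [Be, §§2.1–2.2], [Sh02, §2.2], [Ke07, §6]).

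The first-order part of $\epsilon$ makes $\mathcal E$ the germ, as $\lambda\to1$, of a vector bundle $E$ with integrable connection on $W_\lambda$. Over a chart, the log tube is the product of $\mathfrak X_K$ and an open unit polydisc with coordinates
$$x_i'/x_i-1\ \ (i\ge2),\qquad \xi_j=y_j'/y_j-1,\qquad z_l'-z_l.$$
On the closed polydisc of any radius $\eta$, the map $\epsilon$ is defined over some $W_\lambda$. Since $K$ has characteristic zero, the cocycle condition forces $\epsilon$ to be the Taylor series of the connection.

A horizontal map commutes with every Taylor coefficient. Hence morphisms of isocrystals are exactly germs of horizontal maps. Also, $\mathcal Hom(\mathcal E,\mathcal E')$ is an isocrystal, by conjugation with $\epsilon$ and $\epsilon'$.

In the direction $\xi_j$, the Taylor series of $v$ is $\sum_n\binom{\theta_j}{n}v\,\xi_j^n$. Its convergence and the uniform boundedness principle give $\|\binom{\theta_j}{n}\|\le e^{o(n)}$ on $\Gamma(W_1,E)$. Vandermonde's identity $\binom{\theta_j+a}{n}=\sum_i\binom a{n-i}\binom{\theta_j}i$ then gives
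$$\sup_{a\in\mathbb Z_p}\left\|\binom{\theta_j+a}{n}\right\|\le e^{o(n)}\quad\text{on }\Gamma(W_1,E). \tag{4}$$

### Monodromy

In a chart, let $\Sigma(j)$ be the intersection of the $\Sigma_\Delta$ over the components $\Delta$ to which points of $Y_j^\circ$ specialize. Let $M_\alpha=(\mathcal O,d+\alpha\,dt/t)$.

Following [DP], $\mathcal E$ has *Σ-unipotent monodromy* if $\hat X$ is covered by charts with the following property.

> **(U)** For each $j$, for some $\lambda$, and after a finite extension of $K$, the restriction of $E$ to $Y_j^\circ\times\{\lambda<|t|<1\}$ is a successive extension of modules $G\boxtimes M_\alpha$. Here $G$ is a vector bundle with integrable connection on $Y_j^\circ$, and $\alpha\in\Sigma(j)$.

In (U) we allow any identification of $\{|u_j|=1,\ |y_j|<1\}$ with $Y_j^\circ\times\{|t|<1\}$ for which $t=y_j$. It need not come from (3).

### Models and exponents

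Let $\mathfrak Y$ be quasi-compact and étale over $\hat X$. A *model* of $\mathcal E$ over $\mathfrak Y$ is a log connection $N$ on $\mathfrak Y_K$, with poles along $D$, together with the germ of a horizontal isomorphism $N|_{W_\lambda}\cong E$. By (2), estimate (4) also holds on any model over a chart.

A log connection has *exponents in Σ* if its residue has eigenvalues in $\Sigma_\Delta$ at each point of the divisor that specializes to a smooth point of $D_0$ lying on $\Delta$. This condition is étale local and independent of coordinates.

By integrability, the characteristic polynomial of the residue is locally constant on $Y_j$. So only finitely many eigenvalues occur. The charts in which each $Y_j$ is connected or empty cover $\hat X$. On such a chart, the condition says that the residue along $Y_j$ is killed by a polynomial with roots in $\Sigma(j)$. This is the definition in [DP].

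Finally, let $t=y_j$ and $\theta=\theta_j$. We have $\theta t^k=t^k(\theta+k)$, and $\theta$ induces the residue on $N/tN$. So if a polynomial $q$ kills that residue, then
$$q(\theta-k)\,(t^kN)\subset t^{k+1}N\qquad(k\in\mathbb Z). \tag{5}$$

## 3. Four lemmas

**Lemma 1.** *Let $\tau$ be an element of a Banach $K$-algebra, killed by a monic polynomial $q$ whose roots are good. Then $\tau+k$ is invertible for each integer $k\ne0$, and*
$$\max_{0<|k|\le n}\|(\tau+k)^{-1}\|\le e^{o(n)},\qquad \left\|\binom{\tau+n}{n}^{-1}\right\|\le e^{o(n)}.$$

*Proof.* Write $q(T)-q(-k)=(T+k)q_k(T)$ with $q_k\in\mathbb Z_p[T]$ of degree less than $\deg q$. Then $(\tau+k)^{-1}=-q_k(\tau)/q(-k)$, which gives the first bound. The second follows from the partial fraction identity
$$\binom{\tau+n}{n}^{-1}=\sum_{k=1}^n(-1)^{k-1}k\binom nk(\tau+k)^{-1}\qquad(n\ge1).\qquad\square$$

For the next two lemmas, fix $Q(T)=\prod_{i=1}^d(T-\alpha_i)$, where $\alpha_i\in\mathbb Z_p$ and all differences $\alpha_i-\alpha_l$ are good. Repeated roots are allowed. The polynomials $Q(T-k)$, for $k\in\mathbb Z$, are pairwise coprime. Put
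$$R_n(T)=\prod_{i=1}^d\binom{T-\alpha_i+n}{2n+1}=\frac1{(2n+1)!^{\,d}}\prod_{|k|\le n}Q(T-k). \tag{6}$$

**Lemma 2 (interpolation).** *Let $\theta$ be a bounded operator on a Banach $K$-space. If $R_n(\theta)v$ decays, then $v$ lies in the closure of $\sum_{k\in\mathbb Z}\ker Q(\theta-k)$.*

*Proof.* Expand in partial fractions:
$$\frac1{R_n(T)}=\sum_{|k|\le n}\frac{c_{n,k}(T)}{Q(T-k)},\qquad\deg c_{n,k}<d.$$
Put $c_{n,k}=0$ for $|k|>n$.

We first bound the numerators. In $K[T]/(Q)$, set $\tau_i=T-\alpha_i$. For $|k|\le n$, the class of $c_{n,k}(T+k)$ is the inverse of the class of the polynomial $R_n(T+k)/Q(T)$, which is
$$\pm\prod_{i=1}^d\frac{(n+k)!\,(n-k)!}{(2n+1)!}\binom{\tau_i+n+k}{n+k}\binom{-\tau_i+n-k}{n-k}.$$
The reciprocal of the factorial quotient is an integer. Lemma 1 applies to $\pm\tau_i$, and integer translations preserve the Gauss norm. So $c_{n,k}$ has Gauss norm at most $e^{o(n)}$, uniformly in $k$.

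Now consider the polynomials $\ell_{n,k}=c_{n,k}R_n/Q(T-k)$. They satisfy
$$\sum_k\ell_{n,k}=1,\qquad \ell_{n,k}\equiv\delta_{kl}\pmod{Q(T-l)}\quad\text{for }|l|\le n.$$
Hence $\ell_{n+1,k}-\ell_{n,k}=h_{n,k}R_n$ for a polynomial $h_{n,k}$. Explicitly,
$$Q(T-k)\,h_{n,k}=c_{n+1,k}\,\frac{Q(T-n-1)\,Q(T+n+1)}{(2n+2)^d(2n+3)^d}-c_{n,k}.$$
The Gauss norm is multiplicative, and $Q(T-k)$ has norm $1$. So $h_{n,k}$ has degree less than $2d$ and norm at most $e^{o(n)}$, uniformly in $k$.

Because the degrees are bounded, the operators $c_{n,k}(\theta)$ and $h_{n,k}(\theta)$ also have norm at most $e^{o(n)}$. Since $R_n(\theta)v$ decays, $\ell_{n,k}(\theta)v$ converges to some $v_k$, uniformly in $k$. We have
$$Q(\theta-k)v_k=\lim_n c_{n,k}(\theta)R_n(\theta)v=0.$$
By the ultrametric inequality,
$$v-\sum_{|k|\le n}v_k=\sum_{|k|\le n}\big(\ell_{n,k}(\theta)v-v_k\big)\longrightarrow0.\qquad\square$$

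**Lemma 3 (filling a circle).** *Let $Y=\operatorname{Sp}A$ be smooth, and let $B=\mathcal O(Y\times\{|t|=\rho\})$. Let $P$ be a log connection over $B$ whose polar divisor is pulled back from a normal crossing divisor on $Y$. Put $\theta=t\partial_t$ and $F=\ker(Q(\theta):P\to P)$.*

*If $F$ generates $P$ over $B$, then $P$ extends to a log connection on $Y\times\{|t|\le\rho\}$ whose residue along $t=0$ is killed by $Q$.*

*Proof.* We show that the surjection $B\otimes_AF\to P$ is injective. This uses only the $A$-linear operator $\theta$.

Suppose first that $A$ is a field. It suffices to prove that $B\otimes_AF_0\to P$ is injective for each finite-dimensional $\theta$-stable subspace $F_0\subset F$. Finite $B$-modules with connection are locally free, so each $M_\alpha$ is simple. Triangularizing $\theta$ on $F_0$ shows that $B\otimes_A F_0$ has a composition series with factors among the $M_{\alpha_i}$. A nonzero kernel would therefore contain a copy of some $M_{\alpha_i}$. It would thus contain a nonzero element $w=\sum_k t^k\otimes w_k$ with $\theta w=\alpha_iw$. Then $\theta w_k=(\alpha_i-k)w_k$, which forces $w_k=0$ for $k\ne0$. But $1\otimes w_0$ maps to $w_0\neq0$, a contradiction.

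For general $A$, suppose that $\sum_i b_if_i=0$, with $f_i\in F$ and $b_i=\sum_kb_{ik}t^k\in B$. By the field case, $\sum_ib_{ik}f_i$ lies in $\mathfrak mP$ for each $k$ and each maximal ideal $\mathfrak m\subset A$. Since $A$ is reduced and $P$ is projective over $B$, we have $\bigcap_{\mathfrak m}\mathfrak mP=0$. So $\sum_ib_{ik}f_i=0$ for each $k$. In the finite Banach $B$-module $B\otimes_A\sum_iAf_i$, it follows that
$$\sum_ib_i\otimes f_i=\sum_kt^k\otimes\sum_ib_{ik}f_i=0.$$

Thus $B\otimes_AF\cong P$. Since $B$ is faithfully flat over $A$, the module $F$ is finite projective. By integrability, $F$ is stable under $\theta$ and under the log vector fields of $Y$. Hence $\mathcal O_{Y\times\{|t|\le\rho\}}\otimes_AF$ is the required extension, with residue $\theta|_F$. $\square$

**Lemma 4 (decay spreads).** *Let $C^\circ$ be an affinoid subdomain of an affinoid $C$, with $\mathcal O(C)\to\mathcal O(C^\circ)$ isometric. Let $g\in\mathcal O(C)$ satisfy $|g|=1$ on $C^\circ$, and put $C_\lambda=\{|g|\ge\lambda\}$. Let $v_n$ be sections of a vector bundle on $C_\lambda$, with $\|v_n\|=O(c^n)$ for some $c$.*

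*If $v_n$ decays on $C^\circ$, then it decays on $C_\mu$ for all $\mu$ close enough to $1$.*

*Proof.* By embedding the bundle as a direct summand of a free one, we may assume that the $v_n$ are functions. Choose $\delta\in(0,1)$ with $\|v_n\|_{C^\circ}=O(\delta^n)$, and a positive integer $b$ with $c\lambda^{b/2}\le\delta$. Cut the expansion (1) of $v_n$ after the index $bn$:
$$v_n=g^{-bn}h_n+w_n,\qquad h_n\in\mathcal O(C).$$
On $C_{\sqrt\lambda}$, the tail $w_n$ has norm $O(c^n\lambda^{bn/2})=O(\delta^n)$. Therefore
$$\|h_n\|_C=\|h_n\|_{C^\circ}=\|v_n-w_n\|_{C^\circ}=O(\delta^n).$$
For $\mu\ge\sqrt\lambda$ we get $\|v_n\|_{C_\mu}=O((\delta\mu^{-b})^n)$. This decays once $\mu^b>\delta$. $\square$

## 4. Extending morphisms

**Proposition 5.** *Let $N,N'$ be models of $\mathcal E,\mathcal E'$ over a chart, both with exponents in Σ. Every germ of a horizontal map $N|_{W_\lambda}\to N'|_{W_\lambda}$ extends uniquely to a horizontal map $N\to N'$.*

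*Proof.* Put $H=\mathcal Hom(N,N')$, a model of $\mathcal Hom(\mathcal E,\mathcal E')$. At a point of $Y_j^\circ$, the eigenvalues of its residue are differences of elements of one set $\Sigma_\Delta$, so they are good. Only finitely many occur. Hence there is a polynomial $q=\prod_i(T-\beta_i)$ with good roots that kills the residue on every $Y_j^\circ$. By (2), it kills the residue on every $Y_j$. Put
$$L_n=\prod_{j=1}^s\prod_i\binom{\theta_j-\beta_i+n}{n},\qquad \kappa_n=\prod_i\binom{n-\beta_i}{n}^{s}.$$
The operator $L_n$ is a scalar multiple of $\prod_j q(\theta_j+1)\cdots q(\theta_j+n)$. By (5), it removes poles of order at most $n$:
$$L_n(y^{-n}H)\subset H.$$
By (4) and Lemma 1, $\kappa_n^{-1}L_n$ has norm at most $e^{o(n)}$ on $\Gamma(W_1,H)$.

Let $f$ be a horizontal section of $H$ on $W_\lambda$. Then $L_nf=\kappa_nf$. By (1), there are $f_n\in y^{-n}H$ with $\|f-f_n\|_{W_1}=O(\lambda^n)$. On $W_1$ we therefore have
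$$f-\kappa_n^{-1}L_nf_n=\kappa_n^{-1}L_n(f-f_n)\longrightarrow0.$$
Each $\kappa_n^{-1}L_nf_n$ lies in $H$, and $H$ is closed in $\Gamma(W_1,H)$ by (2). So $f$ agrees on $W_1$ with an element $\tilde f\in H$. By (2) again, $\tilde f$ is unique and horizontal.

Finally, apply Lemma 4 with $(C,C^\circ,g)=(\mathfrak X_K,W_1,y)$ to the constant sequence $f-\tilde f$. It shows that $f=\tilde f$ on some $W_\mu$. $\square$

## 5. Extending objects

**Proposition 6.** *Over a chart $\mathfrak X$ satisfying (U), the isocrystal $\mathcal E$ has a model with exponents in Σ.*

*Proof.* In Steps 1 and 2, fix $j$ and write $t=y_j$. Let $Q=\prod_i(T-\alpha_i)$ have one factor for each quotient $G_i\boxtimes M_{\alpha_i}$ in (U). Define $R_n$ by (6).

**Step 1. There is a model $N_j^\circ$ over $\mathfrak X_j^\circ$ whose residue is killed by $Q$.**

This step is the usual term-by-term integration. Use the product decomposition in (U), and put $\theta=t\partial_t$. First make the finite extension of $K$ allowed in (U), and put $A=\mathcal O(Y_j^\circ)$. We claim that on the open annulus, $E=\mathcal O\otimes_AF$ for a finite projective, $\theta$-stable $A$-module $F$ of sections killed by $Q(\theta)$.

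By induction along the filtration, consider an extension
$$0\to E'\to E\to G\boxtimes M_\alpha\to0,$$
where $E'=\mathcal O\otimes_AF'$ and the polynomial $Q(T)/(T-\alpha)$ kills $\theta|_{F'}$. The relative annulus is quasi-Stein and $G$ is projective, so there is an $A$-linear lift $\sigma:G\to\Gamma(E)$. Write
$$(\theta-\alpha)\sigma=\sum_{k\in\mathbb Z}t^k\gamma_k,\qquad\gamma_k\in\operatorname{Hom}_A(G,F').$$
By Lemma 1, the series
$$\sigma'=\sigma-\sum_{k\ne0}t^k(\theta|_{F'}-\alpha+k)^{-1}\gamma_k$$
converges on the same open annulus. It satisfies $(\theta-\alpha)\sigma'=\gamma_0$. So $F=F'\oplus\sigma'(G)$ proves the claim.

In particular, $\ker Q(\theta)$ generates $E$ on any circle $|t|=\rho$ in the annulus. This already holds over the original $K$, since the kernel commutes with finite extension of scalars. Lemma 3 extends $E$ from the circle to $|t|\le\rho$. Gluing this extension to $E$ on $|t|\ge\rho$ gives $N_j^\circ$.

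From now on, $\theta$ denotes the coordinate derivation $\theta_j$.

**Step 2. Let $v$ be a section of $N_j^\circ$ on $\{|t|\ge\lambda\}\subset\mathfrak X^\circ_{j,K}$, and let $\rho>\lambda$. Then $R_n(\theta)v$ decays on $\{|t|=\rho\}$.**

By (1), write $v=\sum_{k\ge0}t^{-k}a_k$ with $a_k\in N_j^\circ$ and $\|a_k\|=O(\lambda^k)$. Then
$$R_n(\theta)v=\sum_{k\ge0}t^{-k}b_{n,k},\qquad b_{n,k}=R_n(\theta-k)a_k.$$
By (4), we have $\|b_{n,k}\|\le e^{o(n)}\lambda^k$, uniformly in $k$.

By (5), $R_n(\theta)$ maps $t^{-n}N_j^\circ$ into $t^{n+1}N_j^\circ$. So for $k\le n$, the $k$-th term is $t^{n+1}$ times an element of $N_j^\circ$, which has norm $\|b_{n,k}\|$ by (2). On the circle, this term has norm at most $e^{o(n)}\rho^{n+1}$. For $k>n$, the $k$-th term has norm at most $e^{o(n)}(\lambda/\rho)^k$ on the circle. Hence
$$\|R_n(\theta)v\|_{|t|=\rho}\le e^{o(n)}\max(\rho,\lambda/\rho)^n.$$

**Step 3. Crossing the branches.**

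For $j=1,\dots,s+1$, we construct a log connection $E_j$ on $\{|y_j\cdots y_s|\ge\lambda\}$, for some $\lambda$ depending on $j$. It will agree with $E$ on $W_\lambda$, and for $i<j$ its residue on $Y_i^\circ$ will have eigenvalues in $\Sigma(i)$. We start with $E_1=E$. The connection $E_{s+1}$ is the desired model.

Suppose that $E_j$ is given, with $j\le s$. Put $t=y_j$ and $g=y_{j+1}\cdots y_s$. Increase $\lambda$ so that $E_j$ agrees with $N_j^\circ$ on $\{|u_j|=1,\ |t|\ge\lambda\}$, and set $\rho=\sqrt\lambda$. Using (3), define
$$C=Y_j\times\{|t|=\rho\},\qquad C^\circ=Y_j^\circ\times\{|t|=\rho\},\qquad C_\mu=C\cap\{|g|\ge\mu\}.$$
The map $\mathcal O(C)\to\mathcal O(C^\circ)$ is isometric, by (2) applied to Laurent coefficients. Also $|g|=1$ on $C^\circ$, and $E_j$ is defined on $C_\rho$.

Let $v$ run through a finite set of generators of $E_j$ on the affinoid $\{|tg|\ge\lambda\}$. On $C_\rho$, the sequence $R_n(\theta)v$ grows at most exponentially, because $\theta$ is bounded and $|(2n+1)!|^{-1}\le p^{2n+1}$. On $C^\circ$ it decays, by Step 2. By Lemma 4, there is a $\mu\ge\rho$ such that it decays on $C_\mu$ for every generator $v$.

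Put $P=\Gamma(C_\mu,E_j)$ and $F=\ker(Q(\theta):P\to P)$. Since $t$ is a unit on $C_\mu$, we have $\ker Q(\theta-k)=t^kF$. By Lemma 2, each generator $v$ lies in the closure of the submodule generated by $F$. That submodule is closed, so $F$ generates $P$.

Lemma 3 now extends $P$ to $\{|t|\le\rho,\ |g|\ge\mu\}$. Glue this extension along $C_\mu$ to the restriction of $E_j$ to $\{|t|\ge\rho,\ |g|\ge\mu\}$. These two affinoids form an admissible covering of $\{|g|\ge\mu\}$, so we obtain a log connection $E_{j+1}$ there.

It agrees with $E$ on $W_\mu$, and its residue along $t=0$ is killed by $Q$. Its residues on $Y_i^\circ$ for $i<j$ are unchanged, because $|t|=|g|=1$ there. This completes the induction. $\square$

## 6. Proof of Theorem A

Let $\mathcal E\in I^{\dagger,\Sigma}$. Cover $\hat X$ by finitely many charts satisfying (U), and take the models given by Proposition 6. Since $X$ is separated, fibre products of charts over $\hat X$ are affine, and hence are charts.

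By Proposition 5, the identity of $\mathcal E$ extends uniquely to an isomorphism between the two models on each double overlap. Uniqueness gives the cocycle condition. The models therefore descend, together with their identifications with $E$ on a common $W_\lambda$. We obtain a model $N(\mathcal E)$ over $\hat X$ with exponents in Σ.

By Proposition 5 and descent, each morphism $\mathcal E\to\mathcal E'$ extends uniquely to a horizontal map $N(\mathcal E)\to N(\mathcal E')$. So $N(\mathcal E)$ is functorial, and is unique up to unique isomorphism of models.

By GAGA, we may regard $N(\mathcal E)$ as an algebraic log connection on $(X_K,D_K)$. Define
$$\mathcal E^{\rm alg}=N(\mathcal E)|_{U_K}.$$
This connection is regular along $D_K$, because it has a logarithmic extension. Analytifying and restricting to $W_\lambda$ recovers $\mathcal E$, on both objects and morphisms. In particular, the functor is faithful.

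To prove fullness, let $\varphi:\mathcal E^{\rm alg}\to\mathcal E'^{\,\rm alg}$ be horizontal. Its restriction to $W_\lambda$ is a morphism of isocrystals $f$. The difference $\varphi-f^{\rm alg}$ is algebraic, so for some $n$ it is a global section of the vector bundle
$$\mathcal Hom(N(\mathcal E),N(\mathcal E'))(nD_K).$$
It vanishes on $W_1$, so by (2) it vanishes on every chart. Thus $\varphi=f^{\rm alg}$. $\square$

This is the functor of [DP], which is also obtained by algebraizing a model with exponents in Σ and restricting it to $U_K$.

## 7. Proof of Theorem B

Locally free log convergent isocrystals are the log connections on $\hat X_K$ whose Taylor series converge on the whole log tube in each chart. Their morphisms are the horizontal maps. This is the standard description by stratifications ([Sh00, Proposition 5.2.6 and Remark 5.1.7], [Sh02, §2.2]).

Full faithfulness is Proposition 5 together with descent. For essential surjectivity, note that the logarithmic Taylor coefficients of a section of $N(\mathcal E)$ on $\mathfrak X_K$ are again sections on $\mathfrak X_K$. By (2), their norms can be computed on $W_1$, where the Taylor series converges. So $N(\mathcal E)$ is log convergent.

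It remains to check that restriction takes values in $I^{\dagger,\Sigma}$. Let $N$ be log convergent with exponents in Σ. Work in a chart where the residue along $Y_j$ is killed by a monic polynomial $Q=\prod_i(T-\alpha_i)$ with roots in $\Sigma(j)$. Put $t=y_j$ and $\theta=\theta_j$. Using (3), define
$$P_\rho=\Gamma(Y_j^\circ\times\{|t|\le\rho\},N),\qquad F_\rho=\ker(Q(\theta):P_\rho\to P_\rho).$$

For $l\ge0$ and $l\ne k$, the operator $Q(\theta-k)$ is invertible on $t^lP_\rho/t^{l+1}P_\rho$. So every nonzero element of its kernel on $P_\rho$ vanishes to order exactly $k$ along $t=0$. This kernel is therefore $0$ for $k<0$ and $t^kF_\rho$ for $k\ge0$. It also follows that $F_\rho\to P_\rho/tP_\rho$ is injective.

For $v\in\Gamma(\mathfrak X_K,N)$, the section $R_n(\theta)v$ has norm at most $e^{o(n)}$ by (4), and is divisible by $t^{n+1}$ by (5). So it decays in $P_\rho$. By Lemma 2 and closedness of submodules, $F_\rho$ generates $P_\rho$. Hence
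$$F_\rho\xrightarrow{\ \sim\ }P_\rho/tP_\rho=N|_{Y_j^\circ}.$$
Thus $F=F_\rho$ is independent of $\rho$, and is projective over $\mathcal O(Y_j^\circ)$ of the same rank as $N$. The surjection $\mathcal O\otimes F\to N$ on $Y_j^\circ\times\{|t|<1\}$ is therefore an isomorphism.

The module $F$ is a connection on $Y_j^\circ$, and $\theta$ is a horizontal endomorphism of it. The kernels of the operators $\prod_{i\le l}(\theta-\alpha_i)$ filter $F$ by subconnections, and $\theta$ acts on the $l$-th quotient by $\alpha_l$. This gives (U). $\square$
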